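\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{{\cal T}}
\newcommand{\eop}{\hfill\rule{5pt}{10pt}\medskip}

\begin{document}
\title{A direct proof of pole-freeness in the analytic Bethe ansatz
for a one parameter family of representations of $sl(r+1|s+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The typical representations of $sl(r+1|s+1)$ come in one parameter families.
Tsuboi attached to them dressed vacuum forms depending on a complex parameter,
and proved that these are free of poles under the Bethe ansatz equation.
We give a short, self-contained proof of this theorem. Each denominator in the
term of a tableau marks a box whose entry can be changed by one, and the Bethe
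ansatz equation says that the change reverses the sign of the term at the pole.
No determinant formula and no earlier result on pole-freeness is used.
Even and odd roots are treated together, and poles of different origin are
allowed to coincide.
\end{abstract}

\section{Introduction}

In the analytic Bethe ansatz \cite{R}, an eigenvalue of a transfer matrix is
sought as a sum of ratios of $Q$-functions, called a dressed vacuum form (DVF).
The basic requirement is that the poles of the summands cancel under the Bethe
ansatz equation (BAE). DVFs given by sums over tableaux were found in
\cite{BR,KS,KOS} for classical Lie algebras, and in \cite{T1} for the tensor
representations of $sl(r+1|s+1)$.

In \cite{T2}, Tsuboi deformed the latter into functions $\tilde\T_{\mu;c}(u)$
with a parameter $c\in{\bf C}$. The main theorem there (Theorem 3.2) states that
they are free of poles for all $c$. Its proof starts from the pole-freeness of
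the one-column DVFs, obtained in \cite{T1} by a case analysis. It passes to
general shapes through a quantum Jacobi--Trudi formula (for a proof of that
formula see \cite{LM}). It then returns to the argument of \cite{T1} to see that
division by a $Q$-function does not spoil the cancellation. A second determinant
formula and a further residue calculation deal with the lower rows of $\mu$.
The deformed functions were later rederived from Wronskian formulae \cite{T3}.
To reach pole-freeness from the BAE along that route, one must also construct
further pole-free $Q$-functions and identify the determinants with the tableau
sums.

The aim of this paper is to prove the theorem directly from the tableaux.
The mechanism can be seen for $sl(2|1)$ and $\mu=(1,1)$. Here
$\tilde\T_{\mu;c}(u)=F(u+c+1)\,Q_2(u-c-1)$ with
\begin{align*}
F(u)={}&\frac{1}{Q_2(u)}
-\frac{\psi_3(u-2)\,Q_1(u-1)}{Q_2(u)\,Q_1(u+1)}\\
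&-\frac{\psi_3(u-2)\,Q_1(u+3)}{Q_1(u+1)\,Q_2(u+2)}
+\frac{\psi_3(u-2)\,\psi_3(u)}{Q_2(u+2)} .
\end{align*}
The four terms belong to the columns with entries $(1,2)$, $(1,3)$, $(2,3)$,
$(3,3)$. Each denominator is shared by two columns that differ in one box, and at
its zeros the ratio of the two terms is $-1$ by the BAE. We show that this
description is valid for every shape.

The picture of terms linked by common poles is due to Kuniba and Suzuki
\cite{KS}. The principle that poles mark the allowed changes of one entry is
familiar from Gelfand--Tsetlin bases \cite{NT,L}, from thin $q$-characters
\cite{MY} and from $qq$-characters \cite{FJM}. Lemma \ref{move} is an elementary
form of it, which we prove from scratch. The factorization (\ref{FG}), and the
idea of examining the boxes $(r+1,1)$ and $(r+2,1)$, come from \cite{T2}.
Our contribution is that this one lemma and the product formula (\ref{cube})
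replace all the steps listed above.

Section 2 fixes the notation for $sl(r+1|s+1)$. Section 3 defines the DVFs and
contains the theorem and its proof. Section 4 is a summary. Appendix A shows that
the usual convention of distinct Bethe roots cannot simply be dropped.

\section{The Lie superalgebra $sl(r+1|s+1)$}

Let $r,s\ge0$ and
\[
J_+=\{1,\dots,r+1\},\qquad J_-=\{r+2,\dots,r+s+2\},\qquad J=J_+\cup J_- .
\]
Put $p_a=\pm1$ for $a\in J_\pm$, and $\sigma_a=p_1+\dots+p_a$, $\sigma_0=0$.
The distinguished simple roots \cite{K1} are
$\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ $(1\le a\le r+s+1)$, where
$(\varepsilon_a|\varepsilon_b)=p_a\delta_{ab}$. Hence
\begin{equation}\label{form}
(\alpha_a|\alpha_a)=p_a+p_{a+1},\qquad (\alpha_a|\alpha_{a+1})=-p_{a+1},
\end{equation}
and $(\alpha_a|\alpha_b)=0$ for $|a-b|>1$. The only odd simple root is
$\alpha_{r+1}$.

Let $\mu$ be a Young diagram with conjugate $\mu'$. If
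$\mu_{r+1}\ge s+1\ge\mu_{r+2}$, it labels a typical tensor representation.
Adding $c(\varepsilon_1+\dots+\varepsilon_{r+1})$, $c\in{\bf C}$, to its highest
weight gives a one parameter family of finite dimensional representations
\cite{K2}. This is the origin of the parameter $c$ below. The proof uses no
representation theory.

\section{Analytic Bethe ansatz}

Let $q$ be generic and $[u]=(q^u-q^{-u})/(q-q^{-1})$. For $1\le a\le r+s+1$ set
\[
Q_a(u)=\prod_{k=1}^{N_a}[u-u^{(a)}_k],\qquad
L_a(u)=\prod_{j=1}^{N}
\frac{[u-w_j^{(a)}+p_ab_j^{(a)}]}{[u-w_j^{(a)}-p_ab_j^{(a)}]},
\]
and let $Q_0=Q_{r+s+2}=1$. The parameters $w_j^{(a)}$, $b_j^{(a)}$ of the quantum
space may be any complex numbers. The BAE of \cite{T2} is
\begin{equation}\label{BAE}
-L_a(u_k^{(a)})=p_ap_{a+1}\prod_{b=1}^{r+s+1}
\frac{Q_b(u_k^{(a)}+(\alpha_a|\alpha_b))}{Q_b(u_k^{(a)}-(\alpha_a|\alpha_b))},
\end{equation}
where fractions with identical numerator and denominator are omitted.
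By (\ref{form}) it says that $R_a(u_k^{(a)})=-1$, where
\begin{equation}\label{R}
R_a(y)=\frac{p_ap_{a+1}}{L_a(y)}\,
\frac{Q_{a-1}(y-p_a)}{Q_{a-1}(y+p_a)}\,
\frac{Q_a(y+2p_{a+1})}{Q_a(y-2p_a)}\,
\frac{Q_{a+1}(y-p_{a+1})}{Q_{a+1}(y+p_{a+1})} .
\end{equation}
The fraction containing $Q_a$ is $1$ if $p_a\ne p_{a+1}$, and is then omitted.
Bethe roots are taken modulo the zeros of $[u]$, which are periods of $R_a$.

As usual, a solution of (\ref{BAE}) has no vanishing denominator, and its roots
of any one color $a$ are distinct. (Distinctness is implicit in the residue
calculations of \cite{T1,T2}; see Appendix A.) No numerator vanishes either.
Indeed, if $u_k^{(a)}+(\alpha_a|\alpha_b)=u_l^{(b)}$, then a denominator vanishes
in the equation for $u_l^{(b)}$. Thus at every zero $y$ of $Q_a$:
\begin{itemize}
\item[(B1)] none of the $Q$-factors in (\ref{R}) vanishes;
\item[(B2)] the function $(1+R_a)/Q_a$ is holomorphic.
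\end{itemize}
We use nothing else about the Bethe roots. In particular, repeated roots are
also covered if the BAE is imposed with multiplicity, in the form (B2).

For $a\in J$ define
\begin{equation}\label{z}
z(a;u)=\psi_a(u)\,
\frac{Q_{a-1}(u+\sigma_{a-1}+2p_a)}{Q_{a-1}(u+\sigma_{a-1})}\,
\frac{Q_a(u+\sigma_a-2p_a)}{Q_a(u+\sigma_a)},
\end{equation}
where the vacuum parts satisfy $\psi_a(u)/\psi_{a+1}(u)=L_a(u+\sigma_a)$.
For $\psi_1=1$ and $b_j^{(a)}=b_j\delta_{a,r+1}$ these are the functions of
\cite{T2}. Dividing two consecutive ones gives
\begin{equation}\label{ratio}
p_{a+1}\,z(a+1;u)=p_a\,z(a;u)\,R_a(u+\sigma_a).
\end{equation}
In \cite{T2}, singularities of the vacuum parts that an overall scalar factor
removes are disregarded. Accordingly we multiply all the $\psi_a$ by a common
denominator, and assume from now on that they are entire. This preserves
(\ref{ratio}), and multiplies each DVF by a function independent of the Bethe
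roots. \emph{Free of poles} then means entire.

Let $D$ be a skew Young diagram. The box $\xi=(i,j)$, in row $i$ and column $j$,
lies on the \emph{diagonal} $d(\xi)=j-i$. If a box $\eta$ is immediately to the
right of $\xi$ or immediately below it, we call $\eta$ a \emph{successor} of
$\xi$, and $\xi$ a \emph{predecessor} of $\eta$. A tableau $t:D\to J$ is
\emph{admissible} if, for every such pair,
\begin{equation}\label{adm}
t(\xi)<t(\eta),\qquad\text{or}\qquad
t(\xi)=t(\eta)=a\ \text{ and }\ d(\eta)-d(\xi)=p_a .
\end{equation}
This is the usual rule: entries increase weakly, letters of $J_+$ may repeat only
along rows, and letters of $J_-$ only along columns. Let $B(D)$ be the set of
admissible tableaux, and $B_-(D)$ the subset of those with all entries in $J_-$.
Put
\[
Z_t(u)=\prod_{\xi\in D}p_{t(\xi)}\,z\bigl(t(\xi);u+2d(\xi)\bigr),
\]
\[
\T_\mu(u)=\sum_{t\in B(\mu)}Z_t(u-\mu_1+\mu_1'),\qquad
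{\cal H}_\nu(u)=\sum_{t\in B_-(\nu)}Z_t(u-\nu_1+\nu_1').
\]

Now let $\mu_{r+1}\ge s+1$, $\hat\mu=(\mu_1,\dots,\mu_{r+1})$ and
$\nu=(\mu_{r+2},\mu_{r+3},\dots)$. The deformed DVF of \cite{T2} is
\begin{align*}
\tilde\T_{\mu;c}(u)={}&
\frac{Q_{r+1}(u-c+\mu_1'-\mu_1-r-1)}{Q_{r+1}(u+c+\mu_1'-\mu_1-r-1)}\;
\T_{\hat\mu}(u+\mu_1'+c-r-1)\\
&\times{\cal H}_\nu(u-\mu_1+\mu_{r+2}-c-r-1).
\end{align*}
Moving $\nu$ down by $r+1$ rows, to its place $\mu/\hat\mu$ inside $\mu$, lowers
every diagonal by $r+1$. Since $\hat\mu_1'=r+1$ and $\nu_1'=\mu_1'-r-1$, the
definition becomes
\begin{equation}\label{FG}
\tilde\T_{\mu;c}(u)=F(v+c)\,G(v-c),\qquad v=u-\mu_1+\mu_1',
\end{equation}
with two functions that do not depend on $c$:
\begin{align*}
F(u)&=Q_{r+1}(u-r-1)^{-1}\sum_{t\in B(\hat\mu)}Z_t(u),\\
G(u)&=Q_{r+1}(u-r-1)\sum_{t\in B_-(\mu/\hat\mu)}Z_t(u).
\end{align*}

\begin{theorem}[\cite{T2}]\label{main}
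Let $\mu_{r+1}\ge s+1$. Under the BAE {\rm(\ref{BAE})}, the functions $F$ and $G$
are free of poles. Hence so is $\tilde\T_{\mu;c}(u)$, for every $c\in{\bf C}$.
\end{theorem}
The rectangle $\mu=((s+1)^{r+1})$ gives the following special case.
\begin{corollary}[\cite{T2}]
Under the BAE {\rm(\ref{BAE})}, the function
\[
\frac{Q_{r+1}(u-c-s-1)}{Q_{r+1}(u+c-s-1)}\;\T_{((s+1)^{r+1})}(u+c)
\]
is free of poles for every $c\in{\bf C}$.
\end{corollary}

The proof rests on two lemmas. A \emph{site} is a pair $x=(a,d)$ with
$1\le a\le r+s+1$ and $d\in{\bf Z}$. Write
\[
Q_x(u)=Q_a(u+2d+\sigma_a),\qquad R_x(u)=R_a(u+2d+\sigma_a).
\]
When speaking of exponents, we regard the $Q_x$ as independent symbols. Let
$n_a(d)$ be the number of entries $a$ on the diagonal $d$ of a tableau $t$.
By (\ref{z}), $Z_t$ is an entire function times $\prod_xQ_x^{e_t(x)}$, where
\begin{equation}\label{exp}
e_t(a,d)=n_a(d+p_a)+n_{a+1}(d-p_{a+1})-n_a(d)-n_{a+1}(d).
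\end{equation}
Call $x=(a,d)$ \emph{movable} in $t$ if exactly one box of the diagonal $d$ has
its entry in $\{a,a+1\}$, and replacing that entry by the other letter gives an
admissible tableau $t^x$. By (\ref{ratio}), this move multiplies $Z_t$ by $R_x$
if the entry is raised, and by $R_x^{-1}$ if it is lowered.

\begin{lemma}\label{move}
Let $t\in B(D)$. If $e_t(x)<0$, then $e_t(x)=-1$ and $x$ is movable in $t$.
\end{lemma}
Proof. Two consecutive boxes of a diagonal span a $2\times2$ square in $D$.
By (\ref{adm}) this square is not constant, so entries increase strictly along
diagonals. Let $x=(a,d)$. Since $e_t(x)<0$, the diagonal $d$ contains $a$ or
$a+1$, each at most once.

Suppose it contains both. They lie at opposite corners of a $2\times2$ square,
whose other two entries are in $\{a,a+1\}$. By (\ref{adm}), the one on the
diagonal $d-p_a$ is not $a$. So it is $a+1$, and comparing it with its successor
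$a+1$ gives $p_a=p_{a+1}$. The one on the diagonal $d+p_a=d+p_{a+1}$ is then not
$a+1$, so it is $a$. Now (\ref{exp}) gives $e_t(x)=0$, a contradiction.

So the diagonal contains just one of the two letters. By (\ref{exp}),
$e_t(x)=-1$, and
\begin{equation}\label{none}
\text{there is no $a$ on the diagonal $d+p_a$ and no $a+1$ on $d-p_{a+1}$.}
\end{equation}
Raising $a$ to $a+1$ can violate (\ref{adm}) only at a successor with entry $a$,
which must lie on $d+p_a$, or at a successor with entry $a+1$ on $d-p_{a+1}$.
Lowering $a+1$ to $a$ can violate it only at a predecessor with entry $a+1$,
which must lie on $d-p_{a+1}$, or at a predecessor with entry $a$ on $d+p_a$.
All of these are excluded by (\ref{none}). \eop

\begin{lemma}\label{cancel}
Let $B\subset B(D)$, and let $M$ be a Laurent monomial in the $Q_x$. Suppose that
whenever $t\in B$ and $Q_x$ has a negative exponent in $MZ_t$, that exponent is
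$-1$, $x$ is movable in $t$, and $t^x\in B$. Then $M\sum_{t\in B}Z_t$ is free of
poles under the BAE {\rm(\ref{BAE})}.
\end{lemma}
Proof. Fix $u_0\in{\bf C}$ and call a site $x$ \emph{singular} if $Q_x(u_0)=0$.
If $x=(a,d)$ is singular, then by (B1) no $Q$-factor of $R_x$ belongs to a
singular site. This has two consequences:
\begin{itemize}
\item[(i)] a move at $x$ does not change the exponent of any singular site;
\item[(ii)] $(a+1,d)$ is not a singular site, since $Q_{(a+1,d)}$ occurs in $R_x$.
\end{itemize}

For $t\in B$, let $P$ be the set of singular sites with exponent $-1$ in $MZ_t$.
For each $x\in P$, mark the box changed by the move at $x$. By (ii), different
sites mark different boxes. By (i), a move at a site of $P$ gives a tableau of
$B$ with the same set $P$, and hence with the same marked boxes. So the marked
boxes can be changed independently, and $B$ splits into classes, each consisting
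of the $2^{|P|}$ tableaux obtained in this way.

In a given class, let $t$ be the tableau with the smaller letter in every marked
box. The contribution of the class to the sum is
\begin{equation}\label{cube}
MZ_t\prod_{x\in P}(1+R_x)
=\Bigl(MZ_t\prod_{x\in P}Q_x\Bigr)\prod_{x\in P}\frac{1+R_x}{Q_x}.
\end{equation}
The bracket has no singular site in its denominator, so it is holomorphic at
$u_0$. So are the remaining factors, by (B2). \eop

\noindent
Proof of Theorem \ref{main}. We have $Q_{r+1}(u-r-1)=Q_{x_0}(u)$ for
$x_0=(r+1,-r-1)$. We check the hypothesis of Lemma \ref{cancel} for $F$ and
for $G$.

For $F$, take $B=B(\hat\mu)$ and $M=Q_{x_0}^{-1}$. The entry in the box $(r+1,1)$
is $r+1$ or $r+2$. Indeed, a smaller entry would force $r+1$ distinct letters
from $\{1,\dots,r\}$ into the first column. A larger one would force
$\mu_{r+1}\ge s+1$ distinct letters from $\{r+3,\dots,r+s+2\}$ into the last row.
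This box is the whole diagonal $-r$, and the diagonal $-r-1$ is empty, so
$e_t(x_0)=1$ by (\ref{exp}). Thus $M$ creates no new denominator, and Lemma
\ref{move} gives the hypothesis.

For $G$, take $B=B_-(\mu/\hat\mu)$ and $M=Q_{x_0}$. Let $t\in B$ and
$e_t(a,d)<0$. By Lemma \ref{move}, the exponent is $-1$ and $(a,d)$ is movable,
so $a\ge r+1$. If $a\ge r+2$, the move stays in $B$. If $a=r+1$, the move creates
an entry smaller than all the others, so its box has no predecessor. That box is
the corner $(r+2,1)$. Hence $(a,d)=x_0$, and this denominator is cancelled
by $M$. \eop

\section{Summary and discussion}

The pole-freeness of $\tilde\T_{\mu;c}(u)$ follows from two facts. A denominator
marks a box that can be changed (Lemma \ref{move}), and summing over the changes
produces one vanishing factor for each vanishing denominator (Lemma
\ref{cancel}). The parameter $c$ only shifts the arguments in (\ref{FG}).
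Formula (\ref{cube}) applies to a pole of any order. So we need no assumption
that poles from different colors, different diagonals or the vacuum parts stay
apart.

Taking $M=1$ and $B=B(D)$ in Lemma \ref{cancel} shows that the DVF of every skew
diagram is free of poles. Thus the result of \cite{T1}, on which the original
proof relies, comes out as a by-product. The two lemmas use only that each $p_a$
is $\pm1$, so this remains true for the other systems of simple roots, considered
in \cite{T4}.

We have dealt only with pole-freeness. The identification of these functions with
actual eigenvalues of transfer matrices is a separate question.

\appendix
\section*{Appendix A\quad An example with a repeated Bethe root}

Take $r=s=0$, $\mu=(1)$, $\psi_1=1$ and $L_1(u)=[u+b]/[u-b]$ with $b$ generic.
The BAE is $L_1(u_k^{(1)})=1$, and
\[
\tilde\T_{(1);c}(u)=\frac{Q_1(u-c-1)}{Q_1(u+c+1)}
\left(1-\frac{1}{L_1(u+c+1)}\right).
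\]
If $q^{2y}=-1$, then $y$ is a simple zero of $1-1/L_1$. The choice
$u_1^{(1)}=u_2^{(1)}=y$, $N_1=2$, satisfies (\ref{BAE}) literally. For generic
$c$, however, $\tilde\T_{(1);c}(u)$ has a pole at $u=y-c-1$, where the vacuum
parts are regular. Any form of the theorem must therefore either take the roots
of each color to be distinct, or impose the BAE with multiplicity. The proof in
section 3 covers both readings.

\end{document}
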